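\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ben}{\begin{enumerate}}
\newcommand{\een}{\end{enumerate}}
\newcommand{\pa}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\bf K}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bF}{\bar F}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\title{\Large On the Structure of Finsler Metrics of Scalar Curvature\\ with Isotropic S-Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Mo and Shen proved that a Finsler metric of scalar curvature with isotropic S-curvature has flag curvature $3c_{x^k}y^k/F+\sigma$, where $c$ and $\sigma$ are functions on the manifold. We determine these functions in dimension $n\geq 3$. They are governed by one linear ordinary differential equation with constant coefficients, whose order is at most $n+3$. Using this equation, we show that the metric differs from a metric of constant flag curvature by an explicit exact $1$-form. This holds locally on a dense open set, and globally when the manifold is compact. We also find exactly which orders force the metric to be of Randers type.
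\end{abstract}

\section{Introduction}

A Finsler metric $F$ on an $n$-dimensional manifold $M$ is {\it of scalar curvature} if its flag curvature $\K=\K(x,y)$ depends only on the flagpole. In dimension $n\ge3$ a Riemannian metric with this property has constant curvature, but there are many other Finslerian examples. A natural way to study them is to prescribe a non-Riemannian quantity as well. The S-curvature is {\it isotropic} if
\be
\bS=(n+1)c(x)F \label{Sc}
\ee
for a function $c$ on $M$. Chen, Mo and Shen \cite[Theorem 1.1]{CMS} proved that a metric of scalar curvature satisfying (\ref{Sc}) has {\it weakly isotropic flag curvature},
\be
\K=\frac{3\theta}{F}+\sigma(x), \label{WI}
\ee
where the $1$-form $\theta$ is $dc$. Their theorem leaves $c$ and $\sigma$ undetermined. They found these functions, and the metric itself, when $F$ is a locally projectively flat Randers metric.

Later, Chen and Shen \cite{CS1} removed the Randers assumption in the projectively flat case. Cheng and Shen \cite{CS2} removed projective flatness in the Randers case, for $n\geq3$. For a general metric satisfying (\ref{WI}) with $n\geq3$, B. Li \cite{Li} proved that $\theta$ is closed and that $fF^2-\sigma_{|0}F-\theta_{|0}=0$ for some function $f(x)$. He also stated that $F$ must be a Randers metric or have constant flag curvature. This last statement is not correct, even under (\ref{Sc}); see Theorem \ref{thmD} and the short Example \ref{exM} below. (One gap is in the proof of Proposition 4.1 of the arXiv version of \cite{Li}, where $df+\sigma\theta$ is handled as if it were closed.) So the structure of these metrics has to be found in another way.

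Throughout, $M$ is connected and $F$ is smooth and strongly convex on $TM\setminus\{0\}$. Neither reversibility nor completeness is assumed. We write $D=d/dr$ for differentiation of functions of a real variable $r$, and $\{g,t\}=g'''/g'-\frac32(g''/g')^2$ for the Schwarzian derivative. Our first theorem determines the flag curvature.

\begin{thm}\label{thmA}
Let $(M,F)$ be a Finsler manifold of dimension $n\geq3$ and of scalar curvature. Suppose that the S-curvature is isotropic or, more generally, that (\ref{WI}) holds. Then $\theta$ is exact. Let $dc=\theta$. There are a monic real polynomial $p$ of degree $m$, where
\[ 2\leq m\leq n+3, \]
and a smooth map $x\mapsto f_x$ from $M$ to the space $W=\{f\ |\ p(D)f=0\}$, with the following properties.
\ben
\item[(a)] $f_x(0)=0$, $Df_x(0)=1$, and
\be
c(x)=\tfrac12D^2f_x(0),\qquad \sigma(x)=3c(x)^2-D^3f_x(0). \label{csigma}
\ee
\item[(b)] Let $\gamma$ be a unit speed geodesic with $\gamma(0)=x$ and $\gamma'(0)=y$. Put $u=f_x$ and $v=y^k\pa f_x/\pa x^k-Df_x$, which belong to $W$. On the whole domain of $\gamma$, the Wronskian $w=u'v-uv'$ does not vanish, and
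\be
c(\gamma(t))=\frac{w'(t)}{2w(t)},\qquad \K(\gamma(t),\gamma'(t))=\frac12\Big\{\frac uv,t\Big\}. \label{Kgeo}
\ee
\item[(c)] For any nonempty open set ${\cal U}\subset M$, the functions $D^kf_x$, $x\in{\cal U}$, $k\geq0$, span $W$.
\item[(d)] $m=2$ if and only if $c$ is constant, in which case $\K$ is constant.
\een
\end{thm}

Thus $c$ and $\K$ are elementary functions of the arc length along every geodesic, and the exponents that occur in them come from a single polynomial. The function $f_x$ is constructed canonically in Lemma \ref{lemsphere}. We call $m$ the {\it order} of $F$. When $m=3$, (\ref{csigma}) gives $\sigma=3c^2+\lambda c+\mu$ with constants $\lambda$ and $\mu$. The formula in \cite[Theorem 1.3(B)]{CMS} is the case $\lambda=0$. Theorem \ref{thmA} fails for $n=2$, since any Riemannian surface satisfies (\ref{Sc}).

Next we describe the metric. We use functions $\bF=F-dh$, where $F$ is a Finsler metric and $h$ is a function on $M$. Such an $\bF$ may change sign. Its spray and curvatures are then understood on the dense open set $\{\bF\neq0\}$. Suppose that $\bF$ has constant flag curvature $k$. We call a function $\phi(r,x)$ on an open subset of $\R\times M$ {\it admissible} if
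\[ Y(t)=\phi(r-t,\gamma(t))\quad\mbox{satisfies}\quad Y''+kY=0 \]
for every $r$ and every geodesic $\gamma$ parametrized by $\bF$-arc length $t$. This is a linear condition on $\phi$.

\begin{thm}\label{thmB}
Let $F$ be a Finsler metric in dimension $n\geq3$.
\ben
\item[(A)] Suppose that $F=\bF+dh$, where $\bF$ has constant flag curvature, and that
\be
\phi(h(x),x)=0,\qquad \phi_r(h(x),x)\neq0 \label{root}
\ee
for an admissible function $\phi$. Then (\ref{WI}) holds with $\theta=dc$, where
\be
c=\frac{\phi_{rr}}{2\phi_r},\qquad \sigma=3c^2-\frac{\phi_{rrr}}{\phi_r}\qquad\mbox{at } r=h(x). \label{cphi}
\ee
Moreover, $F$ has isotropic S-curvature if and only if $\bF$ has constant S-curvature with respect to some volume form.
\item[(B)] Conversely, a metric satisfying (\ref{WI}) has the form described in (A) near each point of a dense open subset of $M$.
\een
\end{thm}

On a compact manifold the decomposition is global and $\bF$ is positive. The next theorem extends \cite[Theorem 1.4]{CMS}, for $n\ge3$, to metrics that need be neither of Randers type nor projectively flat.

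\begin{thm}\label{thmC}
Let $F$ satisfy (\ref{WI}) on a compact manifold $M$ without boundary, $n\geq3$. Then one of the following holds.
\ben
\item[(a)] $F$ is a Riemannian metric of constant negative curvature.
\item[(b)] $F$ is locally Minkowskian.
\item[(c)] After a scaling, $F=\bF+dh$ on all of $M$, where $\bF$ is a Finsler metric of constant flag curvature $1$, and $h\in C^\infty(M)$ satisfies (\ref{root}) for a function
\be
\phi(r,x)=\sin r+{\rm Re}\sum_{j=1}^l\phi_j(x)e^{i\omega_jr},\qquad 0\leq\omega_1<\dots<\omega_l<1. \label{Kepler}
\ee
Here $l\geq0$, and each $e^{-i\omega_jt}\phi_j(\gamma(t))$ solves $Y''+Y=0$ along the unit speed geodesics of $\bF$. The metric $F$ has isotropic S-curvature if and only if $\bF$ has zero S-curvature.
\een
\end{thm}

The metrics in \cite[Theorem 1.4(c)]{CMS} arise when $\bF$ is the round metric and $\phi=\sin r+\phi_1(x)$. Finally, we determine when $F$ has to be a Randers metric.

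\begin{thm}\label{thmD}
Let $F$ be a metric of scalar curvature with isotropic S-curvature, in dimension $n\geq3$ and of order $m$.
\ben
\item[(A)] If $m>2\lfloor n/2\rfloor+2$, then $F$ is a Randers metric. If $M$ is compact without boundary, the same is true as soon as $m>n+1$.
\item[(B)] These bounds, and the bound $m\leq n+3$, are optimal for every $n\geq3$. Among the metrics of scalar curvature with isotropic S-curvature there are
\ben
\item[(B1)] a non-Randers metric of order $2\lfloor n/2\rfloor+2$ on an open subset of $\R^n$;
\item[(B2)] a Randers metric of order $n+3$ on ${\rm S}^n$;
\item[(B3)] non-Randers metrics of each order $3,\dots,n+1$ on ${\rm S}^n$.
\een
\een
\end{thm}

Theorems \ref{thmB} and \ref{thmC} reduce the classification to metrics of constant flag curvature and their admissible functions. We do not classify the latter metrics, which locally depend on arbitrary functions \cite{Br}. Nor do we claim that $\bF$ can be chosen positive in Theorem \ref{thmB}(B).

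Several ideas below come from earlier work. Viewing the geodesics of $F$ as light rays in $\R\times M$, with $F+dh$ as a change of time coordinate, is familiar for Randers metrics \cite{GHWW}. Feng \cite{Fe} has recently used it to give a normal form for Randers metrics of scalar curvature. For the link between flag curvature and the Schwarzian derivative see, for example, \cite{Du}. The use of a quadratic relation to detect Randers metrics is taken from \cite{Li}. The conjugate function in Example \ref{exS} was suggested by the circle-invariant holomorphic disks of LeBrun--Mason \cite{LM} and Nakata \cite{Na}, and by Bryant's construction of Finsler $2$-spheres from Zoll metrics \cite{Br}.

\section{Preliminaries}

We collect some standard facts; see \cite{BCS}, \cite{Sh} and \cite[Section 2]{CMS}. Let $SM$ be the unit sphere bundle and $\gamma_y$ the geodesic with $\gamma_y'(0)=y$. A prime denotes differentiation along a unit speed geodesic.

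Let $\omega^i=dx^i$, let $\omega_j^{\ i}$ be the Chern connection forms, and let $\omega^{n+i}=dy^i+y^j\omega_j^{\ i}$. Then $d\omega^i=\omega^j\wedge\omega_j^{\ i}$ and
\be
d\omega^{n+i}-\omega^{n+j}\wedge\omega_j^{\ i}=\tfrac13K^i_{\ k\cdot l}\,\omega^k\wedge\omega^l-L^i_{\ kl}\,\omega^k\wedge\omega^{n+l}. \label{str}
\ee
Here a dot denotes a $y$-derivative and $L^i_{\ kl}=L^i_{\ lk}$. The metric is of scalar curvature when $K^i_{\ k}=\K(F^2\delta^i_k-y_ky^i)$, where $y_k=g_{kl}y^l$. In this case the normal Jacobi fields along a unit speed geodesic are spanned by the fields $jE$, where $E$ is parallel and normal, and
\be
j''+\K j=0. \label{Jac}
\ee
A quotient $g$ of two independent solutions of (\ref{Jac}) is called a {\it projective parameter}. It satisfies $\{g,t\}=2\K$.

The S-curvature of a volume form $dV=\nu(x)dx$ is $\bS=\pa G^k/\pa y^k-y^k(\ln\nu)_{x^k}$, where $G^i$ are the spray coefficients. Equivalently, $\bS=\tau'$ on $SM$, where $e^{-\tau(y)}$ is the $dV$-volume of a $g_y$-orthonormal basis. Replacing $dV$ by $e^\psi dV$ subtracts $d\psi$ from $\bS$. Unless we say otherwise, $dV$ is the Busemann--Hausdorff form $dV_F$. The following lemma shows that this choice is harmless.

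\begin{lem}\label{lemBH}
If a Finsler metric satisfies (\ref{Sc}) with respect to a volume form $dV$, then $dV$ is a constant multiple of $dV_F$.
\end{lem}
{\it Proof}: Let $B_x=\{F(x,\cdot)<1\}$. The horizontal fields $\pa_{x^k}-G^i_{\cdot k}\pa_{y^i}$ preserve $F$. Hence $\pa_{x^k}{\rm Vol}(B_x)=-\int_{B_x}G^i_{\cdot k\cdot i}\,dy$, and
\[ \pa_{x^k}\big[\nu\,{\rm Vol}(B_x)\big]=-\nu\int_{B_x}\bS_{\cdot k}\,dy=-(n+1)c\,\nu\int_{B_x}(F-1)_{\cdot k}\,dy=0. \]
\qed

\bigskip
Let $F=\bF+dh$. Then $F$ and $\bF$ have the same geodesics as point sets, and their arc lengths $s$ and $t$ can be normalized by $s=t+h(\gamma)$. The sprays satisfy $G^i=\bar G^i+Py^i$. For a common volume form,
\be
\bS=\bar\bS+(n+1)P,\qquad P\Big(\frac{d\gamma}{ds}\Big)=\frac12\frac{d}{ds}\ln\Big|\frac{ds}{dt}\Big|. \label{SP}
\ee
The Riemann curvatures differ by a multiple of the identity modulo $y$. So $F$ is of scalar curvature if and only if $\bF$ is, and then $\K=\bar\K\,(dt/ds)^2+\frac12\{t,s\}$. By the chain rule for the Schwarzian derivative, {\it $F$ and $\bF$ have the same projective parameters}.

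Let $V$ be a Killing field of $F_0$ with $F_0(-V)<1$, and let $\psi_t$ be its flow. {\it Navigation} along $V$ produces the metric whose indicatrices are those of $F_0$ translated by $V$. Its unit speed geodesics are the curves $\psi_t(\gamma(t))$, where $\gamma$ is a unit speed geodesic of $F_0$. If $F_0$ has constant flag curvature $k$ and $\bS=0$, so does the new metric \cite{FM}, \cite{XMYZ}.

A Minkowski norm is of Randers type if and only if its indicatrix is an ellipsoid. Otherwise no nonzero polynomial of degree at most two vanishes on the indicatrix. Being of Randers type is unaffected by navigation and by adding a $1$-form.

\section{Proof of Theorem \ref{thmA}}

By \cite[Theorem 1.1]{CMS} we may assume (\ref{WI}). For $y\in SM$, let $j_y$ be the solution of (\ref{Jac}) along $\gamma_y$ with $j_y(0)=0$ and $j_y'(0)=1$. We begin with the Codazzi equation of geodesic spheres. It also gives another proof of Li's result that $\theta$ is closed.

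\begin{lem}\label{lemsphere}
The form $\theta$ is closed. If $dc=\theta$ near $x$, then for small $|r|$ the function
\[ f_x(r):=j_y(r)\exp\int_0^rc(\gamma_y(t))\,dt \]
does not depend on $y\in S_xM$.
\end{lem}
{\it Proof}: Fix a small $r\neq0$ and pull back all forms by the map $S_xM\to SM$, $y\mapsto\gamma_y'(r)$. The variation fields of the geodesics $\gamma_y$ are $j_yE$, with $E$ parallel and normal. Therefore the $\omega^i$ span the cotangent spaces of $S_xM$, and
\[ y_k\omega^k=0,\qquad \omega^{n+i}=\kappa\,\omega^i,\qquad\mbox{where } \kappa=j_y'(r)/j_y(r). \]
The left side of (\ref{str}) becomes $d\kappa\wedge\omega^i$. On the right side, the $L$-term vanishes by symmetry. The terms containing $y_k\omega^k$ or $g_{kl}\,\omega^k\wedge\omega^l$ vanish too. We are left with
\[ d\kappa\wedge\omega^i=\tfrac13\K_{\cdot l}\,\omega^i\wedge\omega^l=\omega^i\wedge\theta, \]
where we used $\frac13\K_{\cdot l}=\theta_l-\theta(y)y_l$ on $SM$. Since $\dim S_xM\geq2$, this gives $d\kappa+\theta=0$.

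Every tangent hyperplane of $M$ is tangent to a small geodesic sphere. So $d\theta$ vanishes on all tangent hyperplanes, and $d\theta=0$ because $n\geq3$. If $dc=\theta$, then $\kappa+c(\gamma_y(r))$ is independent of $y$. This is the logarithmic $r$-derivative of the function in the lemma. That function is $r+O(r^2)$ for every $y$, and the lemma follows.
\qed

\bigskip
For the moment we work with a local primitive $c$. Along a unit speed geodesic $\gamma$, the functions $j\exp\int c$, with $j$ satisfying (\ref{Jac}), are the solutions of
\be
f''=2cf'-(\K+c^2-c')f. \label{ODE}
\ee
Since $\K=3c'+\sigma$, evaluating (\ref{ODE}) and its derivative at $0$ gives (\ref{csigma}).

Let $j_1,j_2$ solve (\ref{Jac}) along $\gamma$ with $j_1j_2'-j_2j_1'=1$. By Lemma \ref{lemsphere}, for $r$ close to $t$,
\be
f_{\gamma(t)}(r-t)=\big[j_1(t)j_2(r)-j_2(t)j_1(r)\big]\exp\int_t^rc(\gamma). \label{Green}
\ee
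Define a function-valued map $\Psi$ by
\[ \Psi(t,x):=f_x(\,\cdot-t),\qquad\mbox{so that }\ \Psi_t=-D\Psi. \]
We call a curve $t\mapsto(t_0+t,\gamma(t))$ in $\R\times M$ a {\it ray}. By (\ref{Green}), along every ray we have
\be
\Big(\frac d{dt}+c\Big)^2\Psi+\K\Psi=0, \label{ray}
\ee
and the values of $\Psi$ span a fixed $2$-plane. Any two non-conjugate points of the ray already give a basis of this plane. For the ray through $(a,x)$ with direction $y\in S_xM$, the plane is
\[ \Pi(a,y)={\rm span}\{\Psi,\ \Psi_t+y^k\Psi_{x^k}\}\big|_{(a,x)}. \]

\begin{lem}\label{lemfinite}
Let $W_x$ be the smallest $D$-invariant space of germs at $r=0$ that contains $f_x$ and all $\pa f_x/\pa x^k$. Then $\dim W_x\leq n+3$, and $W_x$ is locally independent of $x$.
\end{lem}
{\it Proof}: Choose $\epsilon>0$ so small that all geodesic segments below are minimizing and free of conjugate points, and that (\ref{Green}) applies to them for $|r|<\epsilon$. This can be done locally uniformly in $x$. Regard the values of $\Psi$ as functions on $(-\epsilon,\epsilon)$. For $0\leq a<\epsilon$ let
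\[ U_a:=\sum_{y\in S_xM}\Pi(a,y)={\rm span}\{\Psi,\Psi_t,\Psi_{x^1},\dots,\Psi_{x^n}\}\big|_{(a,x)}. \]
Then $\dim U_a\leq n+2$. Following a minimizing geodesic from $x$ to a nearby point $z$, we see that
\be
\Psi\big(a+d(x,z),z\big)\in U_a. \label{cone}
\ee

Let $0\leq a<b<\epsilon$ and $y\in S_xM$. The continuous function $t+d(x,\gamma_y(-t))$ vanishes at $t=0$ and exceeds $b-a$ at $t=b-a$. So it equals $b-a$ at some $t_a\in(0,b-a)$. By (\ref{cone}), the value of $\Psi$ at the point $(b-t_a,\gamma_y(-t_a))$ lies in $U_a$. This point is on the ray through $(b,x)$ with direction $y$, and it differs from $(b,x)$. Hence $\Pi(b,y)\subset U_a+\R\Psi(b,x)$ for all $y$, that is,
\be
U_b\subset U_a+\R\Psi(b,x). \label{incl}
\ee
If $a>0$, then $t_a\neq t_0$, so the ray contains two distinct points that are mapped into $U_0$ and $U_a$ respectively. Thus $\Pi(b,y)\subset U_0+U_a$. Applying (\ref{incl}) to the pair $0<a$, we obtain
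\[ U_b\subset V_a:=U_0+\R\Psi(a,x),\qquad 0<a\leq b<\epsilon. \]
The spaces $V_a$ increase as $a$ decreases, and each has dimension at most $n+3$. So their union $V$ is a vector space of dimension at most $n+3$ which contains every $U_b$.

Let $g$ be $f_x$ or $\pa f_x/\pa x^k$. Then $g(\cdot-b)\in U_b\subset V$ for $0\leq b<\epsilon$. Differentiating repeatedly at $b=0$ shows that $V$ contains all derivatives of $g$. These functions and their derivatives therefore span a $D$-invariant subspace of $V$. This subspace is the kernel of $p(D)$, where $p$ is the characteristic polynomial of $D$ on it. In particular it consists of exponential polynomials, it is invariant under translations, and it can be identified with $W_x$.

By (\ref{cone}) with $a=0$, we have $f_z\in W_x$ for all $z$ in a ball about $x$ of locally uniform radius. Hence $W_z\subset W_x$ for these $z$. Exchanging $x$ and $z$ gives equality when they are close.
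\qed

\bigskip
\noindent{\it Proof of Theorem \ref{thmA}}: Adding a constant $\lambda$ to $c$ multiplies $f_x$ by $e^{\lambda r}$, and so adds $\lambda$ to every root of $p$. Locally, then, $\theta$ has exactly one primitive for which the roots sum to zero. These primitives agree on overlaps, so $\theta$ is exact. For any global primitive $c$, the space $W=W_x$ is independent of $x$. We extend each $f_x$ to $\R$ as an element of $W$. Since $f_x$ and $Df_x$ are independent, $m\geq2$. Part (a) was proved above, and (c) follows from the definition of $W_x$.

Now $\Psi(t,x)=e^{-tD}f_x$ is a map $\R\times M\to W$, and (\ref{ray}) holds along every ray. For fixed $r$, both sides of (\ref{Green}) solve (\ref{ray}) as functions of $t$, and they agree near $t=r$. So (\ref{Green}) holds for all $r,t$ in the domain of $\gamma$. Its value and its $t$-derivative at $t=0$ are $u$ and $v$. Thus $u$ and $v$ solve (\ref{ODE}), and $w(0)=-1$. It follows that $w'=2cw$ and that $u/v$ is a projective parameter. This proves (b).

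If $m=2$, then $D^2f_x(0)$ is determined by $p$, so $c$ is constant. If $c$ is constant, then $\K$ is constant by the Schur lemma \cite{BCS}. In this case (\ref{ODE}) has constant coefficients, and $m=2$.
\qed

\section{Proof of Theorem \ref{thmB}}

In this section $s$ and $t$ are the arc lengths of $F$ and $\bF$, with $s=t+h(\gamma)$. We work on geodesic segments along which $\bF\neq0$. Identities for $F$ then extend to all directions by continuity.

\bigskip
\noindent{\bf Part (A)}: Let $Y_1,Y_2$ solve $Y''+kY=0$ with $Y_1Y_2'-Y_2Y_1'=1$. Since $\phi$ is admissible, locally
\[ \phi(r-t,\gamma(t))=u(r)Y_1(t)+v(r)Y_2(t) \]
for some functions $u$ and $v$. By (\ref{root}), the left side vanishes at $r=s(t)$. Hence $(u(s),v(s))=\lambda(t)(Y_2,-Y_1)$ for some function $\lambda$. Differentiating $u(s)Y_1+v(s)Y_2=0$ with respect to $t$ gives $\lambda=\phi_r\,ds/dt$, where $\phi_r$ is evaluated on the graph of $h$. Therefore
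\be
w:=u'v-uv'=-\lambda\,(u'Y_1+v'Y_2)=-\phi_r^2\,\frac{ds}{dt}\neq0. \label{Wr}
\ee
So $u,v$ is a fundamental system of an equation $f''=2cf'-bf$ in the variable $s$, with $2c=w'/w$. For fixed $t$, the function $r\mapsto\phi(r-t,\gamma(t))$ is a solution that vanishes at $r=s$. Evaluating the equation and its derivative there, we get
\[ 2c=\frac{\phi_{rr}}{\phi_r},\qquad 4c^2+2c'-b=\frac{\phi_{rrr}}{\phi_r}. \]
In particular $c$ is a function on $M$. The quotient $u/v=-Y_2/Y_1$ is a projective parameter for $\bF$, hence for $F$. Thus
\[ \K=\tfrac12\{u/v,s\}=b+c'-c^2=3c'+3c^2-\frac{\phi_{rrr}}{\phi_r}. \]
This proves (\ref{WI}) and (\ref{cphi}). The equation for $u$ and $v$ is (\ref{ODE}), so we also have
\be
f_x(r)=\frac{\phi(h(x)+r,x)}{\phi_r(h(x),x)}. \label{fphi}
\ee

By (\ref{SP}) and (\ref{Wr}), $P=cF-d\ln|\phi_r|$. Hence, for any constant $\kappa$ and any common volume form,
\be
\bS-(n+1)(c+\kappa)F=\bar\bS-(n+1)\kappa\bF-(n+1)\,d\big(\ln|\phi_r|+\kappa h\big). \label{SS}
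\ee
The last term is absorbed by a change of volume form. If $\bar\bS=(n+1)\kappa\bF$ for some volume form, then (\ref{SS}) and Lemma \ref{lemBH} show that $F$ has isotropic S-curvature. Conversely, suppose that $\bS=(n+1)\tilde cF$. Then $d\tilde c=dc$ by \cite[Theorem 1.1]{CMS}. So $\tilde c=c+\kappa$ for a constant $\kappa$, and (\ref{SS}) applies again.

\bigskip
\noindent{\bf Part (B)}: Write $p=qq_1$, where $q(\lambda)=(\lambda-\kappa)^2+k$ is a real quadratic factor. The operator $q_1(D)$ maps $W$ onto $\ker q(D)$. Put $g_x=q_1(D)f_x$. The set of $x$ for which $g_x$ and $Dg_x$ are independent is open. It is also dense. Otherwise $g_x$ would lie in a single eigenline of $D$ for all $x$ in some open set, contrary to Theorem \ref{thmA}(c).

Near a point of this set, the inverse function theorem gives
\be
g_x(r)=\rho(x)e^{\kappa r}E(r+h(x)), \label{gx}
\ee
where $\rho\neq0$ and $h$ are smooth, and $E$ is a fixed solution of $E''+kE=0$ whose translates span all solutions. Put $\bF=F-dh$. Along a geodesic,
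\[ \big[q_1(D)\Psi(s,\gamma(s))\big](r)=e^{\kappa r}\cdot\rho\,e^{-\kappa s}E(r-t). \]
Hence the scalar solutions of (\ref{ray}) are exactly the functions $\rho\,e^{-\kappa s}Y(t)$ with $Y''+kY=0$. Their quotients are projective parameters, so $\bar\K=k$. Define
\be
\phi(r,x):=\rho(x)^{-1}e^{-\kappa(r-h(x))}f_x(r-h(x)). \label{phidef}
\ee
Then (\ref{root}) holds. Moreover,
\[ \rho\,e^{-\kappa s}\phi(r-t,\gamma)=e^{-\kappa r}\,[\Psi(s,\gamma)](r) \]
solves (\ref{ray}) for each $r$. So $\phi$ is admissible.
\qed

\section{Proof of Theorem \ref{thmC}}

If $m=2$, then $\K$ is constant. Akbar-Zadeh's theorem \cite{AZ} says that a compact Finsler manifold of constant flag curvature is Riemannian if $\K<0$ and locally Minkowskian if $\K=0$. If $\K>0$, we scale $F$ and take $h=0$, $\phi=\sin r$. From now on assume that $m\geq3$. Let $\mu$ be the Liouville probability measure on $SM$, which is invariant under the geodesic flow.

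\bigskip
\noindent{\bf Step 1}: {\it After a constant is added to $c$, the roots of $p$ are simple and purely imaginary.}

Write $D=D_0+D_1$ on $W$, where $D_0$ and $D_1$ commute, $D_0$ is semisimple with imaginary eigenvalues, and $D_1$ has real eigenvalues. Put $\Pi(y)=\Pi(0,y)$. The plane of a ray is constant along the ray, so
\[ \Pi(\gamma_y'(t))=e^{tD}\Pi(y). \]
Since $D_1$ has real eigenvalues, $e^{tD_1}\Pi(y)$ converges in the projective space of $\Lambda^2W$ as $t\to\infty$, and the limit is a $D_1$-invariant plane. The group $\{e^{tD_0}\}$ is relatively compact and commutes with $D_1$. Hence every limit point of $e^{tD}\Pi(y)$ is $D_1$-invariant. By the Poincar\'e recurrence theorem, recurrent vectors are dense in $SM$. It follows that every $\Pi(y)$ is $D_1$-invariant.

As $c$ is not constant, the map $x\mapsto f_x$ has nonzero differential on some connected open set ${\cal U}$. Let $x\in{\cal U}$. Then $y^k\pa f_x/\pa x^k-Df_x$ is the only element $g$ of $\Pi(y)$ with $g(0)=-1$ and $Dg(0)=-2c(x)$. So the planes $\Pi(y)$, $y\in S_xM$, are not all equal, and their intersection is $\R f_x$. Thus $f_x$ is an eigenvector of $D_1$. By continuity its eigenvalue $\lambda$ is constant on ${\cal U}$. Theorem \ref{thmA}(c) now gives $D_1=\lambda$ on $W$. Replacing $c$ by $c-\lambda$ makes $D$ semisimple with imaginary eigenvalues. Since $W=\ker p(D)$, the roots of $p$ are then simple.

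\bigskip
We scale $F$ so that the roots of largest modulus are $\pm i$. Then
\[ f_x(r)={\rm Im}\big(z(x)e^{ir}\big)+(\mbox{terms of frequency less than }1), \]
where $z:M\to\C$ is smooth and not identically zero. Along each unit speed geodesic, $Z(t):=e^{-it}z(\gamma(t))$ solves (\ref{ray}). So $Z$ is a positive function times a complex solution of (\ref{Jac}).

\bigskip
\noindent{\bf Step 2}: {\it The function $z$ has no zeros.}

Along each geodesic issuing from a point where $z\neq0$, the zeros of $Z$ are isolated. The exponential map at that point is $C^1$ and onto, so $z\neq0$ almost everywhere. Define a function $\vartheta$ on $SM$ by
\[ \vartheta(y):=1-{\rm Im}\frac{dz(y)}{z(x)}\quad\mbox{if } z(x)\neq0,\qquad \vartheta(y):=0\quad\mbox{otherwise}. \]
Then $\vartheta(\gamma')=-(\arg Z)'$ wherever $Z\neq0$.

Under the Legendre transformation, the conditional measure of $\mu$ on $S_xM$ is proportional to $dA/|\nabla F^*|$ on $\{F^*=1\}$, and $y=\nabla F^*$. Here $F^*$ is the dual norm. The integral of the unit normal over a closed hypersurface is zero, so linear functions of $y$ have mean zero. Thus $\vartheta$ has mean $1$ on $S_xM$ whenever $z(x)\neq0$, and
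\be
\int_{SM}|\vartheta|\,d\mu\geq1. \label{mean}
\ee

Let $N_x(T)$ be the number of zeros of $f_x$ in $(0,T]$. By (\ref{Green}), these are the zeros of $j_y$ for any $y\in S_xM$. Join two points $x$ and $x_0$ by a minimizing geodesic and apply Sturm's separation theorem along its extension. Since the diameter and $\K$ are bounded, we get
\[ |N_x(T)-N_{x_0}(T)|\leq C \]
with $C$ independent of $x$, $x_0$ and $T$.

Along $\gamma_y$ there are two possibilities. If $Z$ is a complex multiple of a real function, then $\vartheta(\gamma_y')\equiv0$. Otherwise $Z$ has no zeros, $\arg Z$ is strictly monotone, and $j_y(t)=0$ exactly when $\arg Z(t)-\arg Z(0)\in\pi{\mathbb Z}$. In both cases
\[ \int_0^T|\vartheta(\gamma_y'(t))|\,dt\leq\pi\big(N_x(T)+1\big). \]
Integrating over $SM$, and using (\ref{mean}) and the invariance of $\mu$, we obtain
\be
T\leq\pi\big(N_{x_0}(T)+C+1\big)\qquad\mbox{for all } x_0\in M,\ T>0. \label{count}
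\ee
On the other hand, a nonzero finite sum $\sum a_je^{i\lambda_jr}$ with real $|\lambda_j|\leq\omega$ has at most $\omega T/\pi+O(1)$ zeros in $(0,T]$ \cite[Part III, Problem 206.2]{PS}. If $z(x_0)=0$, this applies to $f_{x_0}$ with some $\omega<1$, which contradicts (\ref{count}).

\bigskip
\noindent{\bf Step 3}: {\it Construction of $\bF$.}

Suppose that $\vartheta(y)=0$. Then $Z$ is a complex multiple of a real solution of (\ref{ray}) along $\gamma_y$. By (\ref{count}) and Sturm's theorem, such a solution has zeros. This contradicts Step 2. So $\vartheta$ never vanishes. Since it has mean $1$ on each fibre, $\vartheta>0$. Therefore
\[ \bF:=F-{\rm Im}\frac{dz}{z} \]
is positive. It has the same $y$-Hessian as $F$, so it is a Finsler metric.

Locally write $z=\rho e^{ih}$ with $\rho>0$. Then (\ref{gx}) holds with $q(\lambda)=\lambda^2+1$ and $E(r)={\rm Im}(q_1(i)e^{ir})$. The proof of Theorem \ref{thmB}(B) shows that $\bar\K=1$. By the Bonnet--Myers theorem \cite{BCS}, $\pi_1(M)$ is finite. So $h=\arg z$ can be chosen globally. The function (\ref{phidef}) has the form (\ref{Kepler}). Separating frequencies in the admissibility condition gives the equations for the $\phi_j$.

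Finally, by Theorem \ref{thmB}(A) and Lemma \ref{lemBH}, $F$ has isotropic S-curvature if and only if $\bar\bS=(n+1)\kappa\bF$ for a constant $\kappa$. The distortion of $\bF$ is bounded and has derivative $\bar\bS$ along geodesics, so $\kappa$ must be zero.
\qed

\section{Proof of Theorem \ref{thmD}}

\noindent{\bf Part (A)}: Suppose that $F$ is not of Randers type at $x_0$. The same is then true near $x_0$, and we work there. Let $\Phi(t,x)$ be any vector-valued function that satisfies (\ref{ray}) along all rays. At each point and for every unit vector $y$,
\[ \Phi_{tt}+2\Phi_{tx^k}y^k+\Phi_{x^kx^l}y^ky^l\in{\rm span}\{\Phi,\Phi_t,\Phi_{x^1},\dots,\Phi_{x^n}\}. \]
The indicatrix lies on no quadric. Therefore
\be
\mbox{all second derivatives of $\Phi$ lie in }{\rm span}\{\Phi,\Phi_t,\Phi_{x^1},\dots,\Phi_{x^n}\}. \label{Hess}
\ee
For $\Phi=\Psi$ this says that the span is $D$-invariant. So it equals $W$, and $m\leq n+2$. It remains to show that if $m=n+2$, then $n$ is even and $M$ is not compact.

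Assume that $m=n+2$. Then $\Psi,\Psi_t,\Psi_{x^k}$ form a basis of $W$. Write $dV_F=\nu\,dx$, fix a determinant on $W$, and put
\[ \Delta(t,x):=\nu(x)^{-1}\det(\Psi,\Psi_t,\Psi_{x^1},\dots,\Psi_{x^n})\neq0. \]

We first show that $\Delta$ satisfies (\ref{ray}). Take a ray with plane $\Pi$, and a parallel orthonormal normal frame $E_1,\dots,E_{n-1}$ along its geodesic $\gamma$. Vary $\gamma$ through unit speed geodesics with Jacobi field $jE_a$, and differentiate (\ref{ray}). The variations of the coefficients multiply $\Psi$ and $\Psi'$, which lie in $\Pi$. Hence $j\,d\Psi(E_a)$ solves (\ref{ray}) modulo $\Pi$. So $Q=e^{\int c}d\Psi(E_a)$ satisfies $2j'Q'+jQ''\equiv0$ modulo $\Pi$ for every solution $j$ of (\ref{Jac}). It follows that $Q$ is constant modulo $\Pi$. Also $e^{2\int c}\,\Psi\wedge\Psi'$ is constant. Consequently
\[ e^{(n+1)\int c}\ \Psi\wedge\Psi'\wedge d\Psi(E_1)\wedge\dots\wedge d\Psi(E_{n-1}) \]
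is a constant $(n+1)$-vector. Its wedge product with $\Psi_t$ is $\pm e^{(n+1)\int c}e^{-\tau}\Delta$. By (\ref{Sc}), this is a constant multiple of $\Delta$. Thus there is a constant $\xi\in W^*$, depending on the ray, such that along the ray
\be
\xi(\Psi)=\xi(\Psi')=\xi(d\Psi(E_a))=0,\qquad \xi(\Psi_t)=\Delta. \label{xi}
\ee
In particular $\Delta=-(\xi\circ D)(\Psi)$ solves (\ref{ray}), as claimed.

Define $\ell(t,x)\in W^*$ by requiring that it take $\Psi$ and its first derivatives to $\Delta$ and its first derivatives. By (\ref{Hess}) for $\Phi=(\Psi,\Delta)$, it does the same for the second derivatives. Differentiating the defining relations then gives $d\ell=0$. So $\Delta=\ell(\Psi)$ for a constant $\ell$. Since $\Delta_t=-({\rm tr}\,D)\Delta$, the hyperplane $\ker\ell$ is $D$-invariant. The map $X:=\Psi/\Delta$ is a local chart from $\R\times M$ to the affine hyperplane $\{\ell=1\}$. In this chart $\pa_t$ is an affine vector field, with linear part
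\[ B=({\rm tr}\,D-D)|_{\ker\ell}. \]

By (\ref{xi}), we have $dt-F_{y^k}(\gamma')dx^k=\xi\circ dX$ along a ray. So this covector has constant components in the chart $X$. The rays, together with the negative multiples of these covectors, are the integral curves of the Hamiltonian $H=\eta_t+F^*(x,\eta_x)$ on $\{H=0\}$. Here $\eta=(\eta_t,\eta_x)$ denotes a covector on $\R\times M$. Hamilton's equations give $\pa H/\pa X=0$ on $\{H=0\}$. Hence the cones $\{H=0\}$, and the dual cones $\{dt\geq F\}$, are independent of the point in this chart. We obtain a fixed convex cone ${\cal C}\subset\ker\ell$ which is preserved by $e^{tB}$. Its cross-section is the unit ball of $F$ at $x_0$.

By a theorem of Soci\'e-M\'ethou \cite{SM}, a bounded convex domain with $C^2$ boundary of positive curvature is an ellipsoid if its group of projective automorphisms is not compact. Our cross-section is not an ellipsoid. So the trace-free part $B_0$ of $B$ generates a relatively compact group preserving ${\cal C}$. Thus $B_0$ is skew-symmetric for some inner product. Averaging an interior vector of ${\cal C}$ shows that $\ker B_0\neq0$. The eigenspaces of $D$ on $W=\ker p(D)$ are lines, so $\dim\ker B_0=1$. A skew-symmetric map has even rank and $\dim\ker\ell=n+1$. Hence $n$ is even.

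We have also found a real eigenvalue of $D$ on $\ker\ell$, and there is another on $W/\ker\ell$. So $p$ has at least two real roots, counted with multiplicity. By Step 1 of the preceding section, this cannot happen when $M$ is compact and $m\geq3$. This proves Part (A).

\bigskip
\noindent{\bf Part (B)}: All three examples use Theorem \ref{thmB}(A). By (\ref{fphi}), $W$ is spanned by the translates of the functions $\phi(\cdot,x)$.

\begin{ex}\label{exM}{\rm
Write $\R^n=\C^l\times\R^{n-2l}$ with $l=\lfloor n/2\rfloor$. Let $y_1$ be the first complex component of $y$, and let $\epsilon>0$ be small. Since $n\geq3$,
\[ F_0(y):=\sqrt{|y|^2+\epsilon|y_1|^4/|y|^2} \]
is a reversible non-Euclidean Minkowski norm. In particular it is not of Randers type. Let $B={\rm diag}(i,2i,\dots,li)$ on $\C^l$, extended by zero. Near $x=0$, let $\bF$ be obtained from $F_0$ by navigation along the Killing field $Bx$. It has $\bar\K=0$ and $\bar\bS=0$. Its unit speed geodesics are $e^{tB}(x+ty)$ with $F_0(y)=1$. Put $a=\epsilon(1,\dots,1)\in\C^l$ and
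\[ \phi(r,x):=r+\langle a,e^{rB}x\rangle. \]
Along a geodesic, $\phi(r-t,\gamma(t))=r-t+\langle a,e^{rB}(x+ty)\rangle$ is affine in $t$. So $\phi$ is admissible. Near $x=0$, (\ref{root}) has a solution with $h(0)=0$ and $dh_0=-\langle a,\cdot\rangle$. Then $F=\bF+dh$ is a non-Randers metric of scalar curvature with isotropic S-curvature. The space $W$ is spanned by $1$, $r$, $\cos jr$ and $\sin jr$ for $1\leq j\leq l$. So the order is $2l+2$. This proves (B1).
}\end{ex}

\begin{ex}\label{exR}{\rm
Let $F_0$ be a metric on ${\rm S}^n$ with $\K=1$ and $\bS=0$, invariant under an action of ${\rm SO}(d)$, $d\geq2$. Let $\Phi:{\rm S}^n\to\R^d$ be a nonzero equivariant map such that $\Phi''+\Phi=0$ along unit speed geodesics. Choose small $B\in\mathfrak{so}(d)$ and $a\in\R^d$. Let $\bF$ be obtained from $F_0$ by navigation along $B$. As in Example \ref{exM},
\[ \phi(r,x):=\sin r+\langle a,e^{rB}\Phi(x)\rangle \]
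is admissible. Equation (\ref{root}) has a unique small solution $h\in C^\infty({\rm S}^n)$. The metric $F=\bF+dh$ has scalar curvature and isotropic S-curvature, and it is of Randers type if and only if $F_0$ is.

The image of $\Phi$ contains a sphere about the origin. So $W$ is spanned by $\sin r$, $\cos r$ and the functions $\langle a,e^{rB}b\rangle$, $b\in\R^d$. Hence
\[ m=2+\dim{\rm span}\{a,Ba,B^2a,\dots\}. \]
This takes every value $3,\dots,d+2$ for suitable $B$ and $a$. The round metric with $d=n+1$ and $\Phi(x)=x$ gives (B2).
}\end{ex}

To prove (B3), it suffices to find a non-Randers $F_0$ as in Example \ref{exR} with $d=n-1$.

\begin{ex}\label{exS}{\rm
Regard ${\rm S}^n$ as the unit sphere of $\R^{n-1}\times\C$, and write $\hat e$ for the $\R^{n-1}$-component of a vector $e$. Let $R_\eta$ be the rotation of $\C$ through the angle $\eta$, and let $T$ be its Killing field, so that $\hat T=0$. Let $\Sigma$ be the round unit sphere bundle and $\Gamma$ the generator of its geodesic flow. Take a smooth radial function $\chi_0\geq0$ on $\R^{n-1}$ which vanishes exactly on $\{|\hat x|\leq\frac12\}$. Put $\chi=\epsilon\chi_0$ with $\epsilon>0$ small.

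Let ${\cal H}$ be the conjugate function operator, ${\cal H}e^{ikt}=-i\,{\rm sgn}(k)e^{ikt}$. For $(x,y)\in\Sigma$ and the great circle $\gamma(t)=x\cos t+y\sin t$, define
\[ \eta(x,y):={\cal H}[\chi(\hat\gamma)](0),\qquad A(x,y):={\cal H}[\nabla\chi(\hat\gamma)](0),\qquad \pi(x,y):=R_{\eta(x,y)}x. \]
These are smooth maps on $\Sigma$. We write $\eta(t)$ and $A(t)$ for their values at $(\gamma(t),\gamma'(t))$. We shall show that the curves $\tilde\gamma(t)=R_{\eta(t)}\gamma(t)$ are the unit speed geodesics of a metric $F_0$ with the required properties.

A tangent vector $\delta$ of $\Sigma$ gives a variation field $\delta\gamma(t)$, whose components are combinations of $\cos t$ and $\sin t$. Define a $1$-form $\beta$ on $\Sigma$ by
\[ \beta(\delta):=\frac1{2\pi}\int_0^{2\pi}\langle A(t),\delta\hat\gamma(t)\rangle\,dt. \]
It is invariant under the geodesic flow. If $g$ has mean zero and $b$ is a combination of $\cos t$ and $\sin t$, then ${\cal H}(gb)$ equals $({\cal H}g)b$ minus its mean value. This is checked on the functions $e^{ikt}$. Since $\chi$ is even, $\nabla\chi(\hat\gamma)$ has mean zero. Hence $d\eta(\delta)=\langle A,\delta\hat x\rangle-\beta(\delta)$, and so
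\be
d\pi(\delta)=P\big(\delta x-\beta(\delta)T\big),\qquad\mbox{where } P(e):=R_\eta\big(e+\langle A,\hat e\rangle T\big). \label{dpi}
\ee
As $\hat T=0$, the map $P:T_x{\rm S}^n\to T_{\pi(x,y)}{\rm S}^n$ preserves the round volume. The function $\Lambda:=1-\beta(\Gamma)\langle y,T\rangle$ is close to $1$ and is invariant under the flow. Define
\[ L:\Sigma\to T^*{\rm S}^n,\qquad L(x,y):=\Lambda^{-1}\langle y,P^{-1}(\cdot)\rangle\in T^*_{\pi(x,y)}{\rm S}^n. \]
For small $\epsilon$, $L$ is $C^\infty$-close to the standard embedding. So its image is the unit cosphere bundle of a Finsler metric $F_0$, which is ${\rm SO}(n-1)$-invariant. By (\ref{dpi}), $L$ pulls the Liouville form back to
\[ \alpha=\Lambda^{-1}\big(\langle y,dx\rangle-\langle y,T\rangle\beta\big). \]
This form is invariant under the flow, and $\alpha(\Gamma)=1$. So $\Gamma$ is its Reeb field. Therefore the curves $\tilde\gamma$ are the unit speed geodesics of $F_0$. In particular $\Phi(x)=\hat x$ satisfies $\Phi''+\Phi=0$ along them.

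The normal Jacobi fields along $\tilde\gamma$ come from the vectors $\delta\in\ker\alpha$. By (\ref{dpi}) they have the form $P_t(J)$, where $P_t$ is $P$ at time $t$ and $J=\delta\gamma-\beta(\delta)T$. The field $J$ is a round Jacobi field, and it is normal because $\alpha(\delta)=0$. By counting dimensions, every round normal Jacobi field occurs. Hence, for a constant vector $e\perp x,y$, both $\cos t\,P_te$ and $\sin t\,P_te$ are Jacobi fields of $F_0$. Subtracting the two Jacobi equations with suitable coefficients shows that $P_te$ is parallel and is fixed by the Riemann curvature. Thus $\K=1$.

Let $e_1,\dots,e_{n-1}$ be orthonormal and perpendicular to $x$ and $y$. Since $\tilde\gamma'=P_t(\gamma'-\beta(\Gamma)T)$, the parallel frame $\tilde\gamma',P_te_1,\dots,P_te_{n-1}$ has constant round volume $\Lambda$. So the distortion with respect to the round volume form is constant along geodesics. By Lemma \ref{lemBH}, $\bS=0$.

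It remains to check that $F_0$ is not of Randers type. Take a point $x$ with $\hat x=0$. If $|\hat y|<\frac12$, then $\chi(\hat\gamma)\equiv0$ and $\tilde\gamma=\gamma$. So $F_0$ agrees with the round norm on an open cone in $T_x{\rm S}^n$. A Randers norm with this property would be the round norm. Now let $|\hat y|=1$. Then $\chi(\hat\gamma(t))$ is even in $t$, nonnegative, zero near $t=0$, and not identically zero. Hence $\eta(0)=0$ and
\[ \eta'(0)=-\frac1{4\pi}\int_{-\pi}^{\pi}\frac{\chi(\hat\gamma(t))}{\sin^2(t/2)}\,dt<0. \]
The $F_0$-unit vector $\tilde\gamma'(0)=y+\eta'(0)T$ at $x$ has round length $\sqrt{1+\eta'(0)^2}>1$. So $F_0$ is not a Randers metric.
}\end{ex}

This proves (B3) and completes the proof of Theorem \ref{thmD}.
\qed

\end{document}
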